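\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=black]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}
\title{\bf A Treewidth-Sensitive Product Structure Theorem for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
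\maketitle

\begin{abstract}
Distel, Dujmovi\'c, Eppstein, Hickingbotham, Joret, Micek, Morin, Seweryn and Wood [2024] proved that every $n$-vertex $K_t$-minor-free graph $G$ is a subgraph of an $\OO_t(\sqrt n)$-blowup of a graph with treewidth $4$. We reduce the blowup to $\OO_t(\tw(G)+n^{1/3})$, and show that neither the treewidth $4$ nor the exponent $1/3$ can be lowered. In fact we determine the optimal exponent for every treewidth $d\ge2$. Blowups of order $\OO_t(\tw(G)+n^{1/(\lfloor d/2\rfloor+1)})$ always suffice, and this exponent is best possible for all $t\ge d+3$. For smaller $t$, it was known that no dependence on $n$ is needed.
\end{abstract}

\section{Introduction}

Excluding a minor forces a graph to have small treewidth relative to its order: Alon, Seymour and Thomas~\cite{AST} showed that $\tw(G)\in\OO_t(\sqrt n)$ for every $n$-vertex $K_t$-minor-free graph $G$. Product structure theory explains this bound by finding $G$ inside a blowup of a much simpler graph. The \defn{$m$-blowup} of a graph $H$ is the strong product $H\boxtimes K_m$. It has a clique of order $m$ for each vertex of $H$, and two such cliques are complete to each other when the corresponding vertices are adjacent. A graph is \defn{contained} in another if it is isomorphic to one of its subgraphs.

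Distel, Dujmovi\'c, Eppstein, Hickingbotham, Joret, Micek, Morin, Seweryn and Wood~\cite{Source} proved that every $n$-vertex $K_t$-minor-free graph $G$ is contained in $H\boxtimes K_m$, where $\tw(H)\le4$ and $m\in\OO_t(\sqrt n)$. Distel~\cite{Distel} later replaced $4$ by $3$. A blowup of order $\sqrt n$ is needed for square grids. For a particular graph $G$, however, the only evident constraint is
\begin{equation}\label{trivial}
\tw(G)+1\le(\tw(H)+1)\,m,
\end{equation}
and $\tw(G)$ may be far below $\sqrt n$. Illingworth, Scott and Wood~\cite{ISW} obtained $m=\tw(G)+1$, but with $\tw(H)\le t-2$. Campbell et al.~\cite{UTW} showed that $t-2$ cannot be lowered if $m$ is to be independent of $n$. So one line of results bounds $\tw(H)$ by an absolute constant, while the other makes $m$ proportional to $\tw(G)$.

This paper determines how nearly both can be achieved at once. Our first result strengthens the main theorem of \cite{Source}.

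\begin{thm}\label{Four}
Every $n$-vertex $K_t$-minor-free graph $G$ is contained in $H\boxtimes K_m$, where $\tw(H)\le4$ and $m\in\OO_t(\tw(G)+n^{1/3})$.
\end{thm}

This bound is always $\OO_t(\sqrt n)$, and it is $o(\sqrt n)$ whenever $\tw(G)$ is. By \eqref{trivial}, it is optimal up to a factor depending on $t$ for each individual graph with treewidth at least $n^{1/3}$. Theorem~\ref{Four} is the case $d=4$ of the following trade-off.

\begin{thm}\label{Upper}
For every integer $d\ge2$, every $n$-vertex $K_t$-minor-free graph $G$ is contained in $H\boxtimes K_m$, where $\tw(H)\le d$ and
\[m\in\OO_t\big(\tw(G)+n^{1/(\lfloor d/2\rfloor+1)}\big).\]
\end{thm}

Thus if $\tw(G)\ge n^\epsilon$, then a blowup of order $\OO_t(\tw(G))$ is possible with $\tw(H)\in\OO(1/\epsilon)$, whatever the excluded minor. The exponent in Theorem~\ref{Upper} drops only at even values of $d$. Our last theorem shows that this is the true behaviour.

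\begin{thm}\label{Lower}
For all integers $d\ge2$ and $a\ge1$ there exist $\epsilon>0$ and infinitely many $K_{d+3}$-minor-free graphs $G$ with the following property. If $G$ is contained in $H\boxtimes K_m$ and $\tw(H)\le d$, then
\[m>a\tw(G)+\epsilon\,|V(G)|^{1/(\lfloor d/2\rfloor+1)}.\]
\end{thm}

In particular, the exponent $1/3$ in Theorem~\ref{Four} is optimal. The treewidth $4$ is optimal too: with $\tw(H)\le3$, even $m\in\OO(\tw(G))+o(\sqrt n)$ is impossible for $K_6$-minor-free graphs.

Let \defn{$\gamma(t,d)$} be the infimum of all $\gamma\ge0$ such that every $n$-vertex $K_t$-minor-free graph $G$ is contained in $H\boxtimes K_m$ with $\tw(H)\le d$ and $m\in\OO_t(\tw(G)+n^\gamma)$. Theorems~\ref{Upper} and~\ref{Lower}, with the result of \cite{ISW} quoted above, give the following.

\begin{cor}
For every $d\ge2$, we have $\gamma(t,d)=0$ if $t\le d+2$, and $\gamma(t,d)=1/(\lfloor d/2\rfloor+1)$ if $t\ge d+3$.
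\end{cor}

\subsection{Related Work}

For $d\in\{2,3\}$ the term $\tw(G)$ in Theorem~\ref{Upper} is redundant, and the blowup is $\OO_t(\sqrt n)$. Here treewidth $2$ was obtained for $K_{3,t}$-minor-free graphs in \cite{Source}, and for $K_5$-minor-free graphs by Lan, Liu and Wu~\cite{LLW}. For $K_t$-minor-free graphs, $H$ can be taken to be a fan if the blowup is $\OO_t(\sqrt n\log^2n)$~\cite{Fans}. Our interest is in $d\ge4$, but the induction starts from a strong form of the case $d=2$, which we prove in Lemma~\ref{Forest}.

The closest earlier trade-off is due to Dvo\v{r}\'ak and Wood~\cite{DW}. They showed that every $n$-vertex graph with treewidth $k$ is contained in $H\boxtimes K_m$, where $H$ has treedepth at most $d+1$ and $m\le(k+1)^{d/(d+1)}n^{1/(d+1)}$. No excluded minor is required, but this bound exceeds $k$ by a factor of about $(n/k)^{1/(d+1)}$. In Theorem~\ref{Upper} the loss is additive.

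Several of our methods have precedents. We use the Graph Minor Structure Theorem as in \cite{Source}, deleting a few adhesion sets to isolate a few torsos. Lemma~\ref{Forest} combines layering in the style of Baker~\cite{Baker} with a variant of the tree-partition argument in \cite{DO}. The recursive construction in Lemma~\ref{Reduction}, in which each region is adjacent to at most three parts, follows \cite{DJMMUW,ISW}. The main new ingredient is Lemma~\ref{Split}, which makes the parts of this construction pairwise non-adjacent at the cost of a bounded number of vertices each. Its proof uses bags that cannot be refined; see \cite{BT,HHHW} for other uses of such bags.

\section{Background}\label{Background}

Graphs are finite and simple unless stated otherwise. We identify a set of vertices with the subgraph it induces. Two disjoint sets are \defn{adjacent} if some edge joins them. We write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $N[S]:=N(S)\cup S$. A \defn{weighting} assigns a non-negative real to each vertex.

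A \defn{tree-decomposition} of $G$ is a family $(B_x:x\in V(T))$ of subsets of $V(G)$, called \defn{bags}, indexed by a tree $T$. The ends of each edge must share a bag, and the bags containing any given vertex must form a non-empty subtree. The \defn{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree-decomposition with bags of size at most $k+1$. The empty graph has treewidth $-1$. The sets $B_x\cap B_y$ with $xy\in E(T)$ are the \defn{adhesion sets}. The \defn{torso} at $x$ arises from $G[B_x]$ by turning each adhesion set at $x$ into a clique.

An \defn{$H$-partition} of $G$ is a partition of $V(G)$ into possibly empty \defn{parts}, indexed by $V(H)$, such that adjacent parts have adjacent indices. We identify parts with their indices. The \defn{width} is the maximum size of a part. A graph is contained in $H\boxtimes K_m$ exactly when it has an $H$-partition of width at most $m$~\cite{DJMMUW}.

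The following standard facts are used without comment.
\begin{itemize}
\item Graphs with no $K_t$ minor have average degree $\OO_t(1)$. Graphs with Euler genus at most $g$ have average degree $\OO_g(1)$ and no $K_{3,2g+3}$ minor.
\item Gluing graphs of treewidth at most $k$ along cliques gives treewidth at most $k$.
\item Every tree-decomposition of a weighted graph has a bag whose deletion leaves components of at most half the total weight.
\item If a family of connected subgraphs has no $p+1$ pairwise disjoint members, then every tree-decomposition has at most $p$ bags whose union meets every member.
\end{itemize}

A graph $G$ is \defn{$k$-almost-embeddable} if $G-A=G_0\cup G_1\cup\dots\cup G_p$ for some $p\le k$ and some set $A$ of at most $k$ \defn{apex} vertices, where the following hold. The graph $G_0$ is embedded in a surface of Euler genus at most $k$. The \defn{vortices} $G_1,\dots,G_p$ are pairwise disjoint, and correspond to pairwise disjoint closed discs in the surface. The disc of $G_i$ meets $G_0$ precisely in the vertices of $G_0\cap G_i$. These \defn{boundary vertices} $x_1,\dots,x_b$ appear in this order on the boundary of the disc, and $G_i$ has a path-decomposition $(B_1,\dots,B_b)$ of width at most $k$ with $x_j\in B_j$ for each $j$.

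We rely on four published results. The first is a form of the Graph Minor Structure Theorem.

\begin{thm}[{\cite[Theorem~4]{DKMW}}]\label{GMST}
For every $t$ there exists $k$ such that every $K_t$-minor-free graph has a rooted tree-decomposition $(B_z:z\in V(T))$ with the following properties. The torso at each node $z$ is $k$-almost-embeddable, say with apex set $A_z$. For each child $y$ of $z$, the set $(B_y\cap B_z)\setminus A_z$ either lies in a bag of a vortex of this torso, or is a clique of size at most $3$ in its embedded graph $G_0$.
\end{thm}

The adhesion sets here have size $\OO_t(1)$, being cliques in $k$-almost-embeddable graphs.

\begin{thm}[\cite{DH}]\label{Grid}
Every $K_t$-minor-free graph with no $r\times r$ grid minor has treewidth $\OO_t(r)$.
\end{thm}

The next result bounds the weak colouring numbers.

\begin{thm}[\cite{HOQRS}]\label{Wcol}
For every $t$ there is a polynomial $c_i$ in $i$ with the following property. For every $K_t$-minor-free graph $G$ and integer $i\ge0$, there is a linear order $\preceq$ of $V(G)$ such that each vertex belongs to at most $c_i$ of the sets $R_i(z)$, $z\in V(G)$. Here $R_i(z)$ is the ball of radius $i$ around $z$ in $G[\{v:z\preceq v\}]$.
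\end{thm}

The last result follows by applying the characterisation of potential maximal cliques in \cite{BT} to a clique tree of a minimal triangulation of optimal width.

\begin{thm}[\cite{BT}]\label{PMC}
Every graph $G$ has a tree-decomposition of width $\tw(G)$ such that no bag is a subset of another, and any two vertices in a bag $W$ are joined by a path in $G$ with no internal vertex in $W$.
\end{thm}

\section{Proof of Theorem~\ref{Upper}}

We prove the following statement by induction on $q$.

\begin{thm}\label{Rate}
For all integers $t\ge1$ and $q\ge0$ there exists $\kappa$ such that, for every $n$-vertex $K_t$-minor-free graph $G$ and every real $m\ge\tw(G)+1$, there is a set $X$ of at most $\kappa n/m^q$ vertices such that $G-X$ has an $H$-partition of width at most $\kappa m$ with $\tw(H)\le2q-1$.
\end{thm}

Section~\ref{Charts} extracts what we need from Theorem~\ref{GMST}. Section~\ref{Base} proves the case $q=1$, and Section~\ref{Step} gives the inductive step. These last two sections can be read independently. Implicit constants may depend on $t$ and $q$. Bounds such as $\OO(n/m)$ have no additive term, which matters because we sum them over many small subgraphs.

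\subsection{Charts}\label{Charts}

Consider graphs $G$ and $J$, a set $\Omega\subseteq V(J)$, and a set $\beta(x)\subseteq V(G)$ for each $x\in V(J)$. Write $\beta(W):=\bigcup_{x\in W}\beta(x)$. The components of $G-\beta(V(J))$ are called \defn{flaps}. We call $(J,\Omega,\beta)$ a \defn{$c$-chart} of $G$ if:
\begin{enumerate}[(C1)]
\item For each component $J_0$ of $J$, the graph $J_0^+$ obtained by adding a vertex $o$ with neighbourhood $\Omega\cap V(J_0)$ has Euler genus at most $c$.
\item If $x\in\Omega$ then $|\beta(x)|\le c$. Each $x\in V(J)\setminus\Omega$ is a vertex of $G-\beta(\Omega)$, and $\beta(x)=\{x\}$.
\item For each $v\in\beta(V(J))$ the set $\phi(v):=\{x:v\in\beta(x)\}$ is connected in $J$. If two such vertices $u,v$ are adjacent in $G$, then $\phi(u)\cup\phi(v)$ is connected.
\item For each flap $D$ there is a clique $K_D$ in $J$ with $|K_D|\le3$ and $N_G(D)\subseteq\beta(K_D)$.
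\item The ends of each edge of $J-\Omega$ are adjacent in $G$, or are both adjacent to one flap.
\end{enumerate}

\begin{lem}\label{ChartExists}
For every $t$ there exists $c$ such that the following holds. Let $G$ be a $K_t$-minor-free graph in which certain connected sets are declared \defn{heavy}, and in which at most $\nu$ heavy sets can be pairwise disjoint. Then for some set $X$ of at most $c\nu$ vertices, $G-X$ has a $c$-chart with no heavy flap.
\end{lem}

\begin{proof}
Take the tree-decomposition given by Theorem~\ref{GMST}. For a node $z$, let $V_z$ be the set of vertices that appear only in the subtree rooted at $z$ and have not yet been set aside. While some $V_z$ contains a heavy set, choose a deepest such node $z$ and set $V_z$ aside. At most $\nu$ nodes are chosen. Let $V_*$ be the set of vertices that remain. Let $X$ be the union, over all chosen $z$, of $A_z$ and the adhesion set between $z$ and its parent. Then $|X|\in\OO(\nu)$. In $G-X$, no edge joins two different sets among $V_*$ and the sets that were set aside.

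The components of $G[V_*\setminus X]$ are not heavy, and we make them flaps with $K_D=\emptyset$. It remains to give a chart of $G[V_z\setminus X]$ for each chosen $z$, since we may then take the disjoint union of these charts.

Note that $B_z\setminus X\subseteq V_z$. The flaps are the components of $G[V_z\setminus(X\cup B_z)]$. Each of them was contained in $V_y$ for some child $y$ when $z$ was chosen, so none is heavy. Let $G_0$ be the embedded graph of the torso at $z$, and let $\Omega$ be the set of boundary vertices of its vortices. To form $J$, start with $G_0-(X\setminus\Omega)$. Keep only those edges that belong to $G$ or join two neighbours of a flap. Then, for each vortex, add the path $x_1\dots x_b$ and set $\beta(x_j):=B_j\setminus X$. Set $\beta(x):=\{x\}$ for every other vertex $x$.

Properties (C2), (C3) and (C5) hold by construction. For (C4), take $K_D=\{x_j\}$ if the neighbourhood of $D$ in $G-X$ lies in a vortex bag $B_j$, and otherwise take $K_D$ to be this neighbourhood. For (C1), draw the new paths in the discs, together with one vertex per disc adjacent to its boundary vertices. Identifying these at most $k$ vertices increases the Euler genus by at most $2k$.
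\end{proof}

Given a chart, set $\phi(v):=K_D$ for each vertex $v$ in a flap $D$. For $W\subseteq V(J)$, say that a vertex $v$ of $G-\beta(W)$ \defn{lies over} a component $C$ of $J-W$ if $\phi(v)$ meets $C$. A weighting of $G$ \defn{induces} a weighting of $J$ as follows. A vertex $v$ in a flap contributes its weight to every vertex of $\phi(v)$. Any other vertex $v$ contributes its weight to one vertex of $\phi(v)$. The total weight at most triples.

\begin{lem}\label{Over}
For each $W\subseteq V(J)$, every component of $G-\beta(W)$ either is a flap $D$ with $K_D\subseteq W$, or lies over a single component $C$ of $J-W$. The vertices lying over $C$ have total weight at most the induced weight of $C$, and their neighbours in $W\setminus\Omega$ belong to $N_J(C)$.
\end{lem}

\begin{proof}
A flap $D$ with $K_D\subseteq W$ is a component of $G-\beta(W)$ by (C4). For every other vertex $v$ of $G-\beta(W)$, the set $\phi(v)\setminus W$ is non-empty and connected, and it equals $\phi(v)$ unless $v$ is in a flap. So $v$ lies over exactly one component, and contributes its weight to that component. By (C3) and (C4), adjacent vertices lie over the same component. Finally, suppose $y\in W\setminus\Omega$ is adjacent to $v$. Then $\phi(y)=\{y\}$, so $y$ is adjacent to $\phi(v)\setminus W$ by (C3) or (C4).
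\end{proof}

\begin{lem}\label{ChartTw}
If $(J,\Omega,\beta)$ is a $c$-chart of $G$, then $\tw(J)\in\OO_c(\tw(G)+1)$.
\end{lem}

\begin{proof}
In a tree-decomposition of $G$, replace each vertex of each flap $D$ by the at most three neighbours of $D$ in $J-\Omega$. By (C5), this shows that $\tw(J-\Omega)<3(\tw(G)+1)$.

Let $s:=2c+3$ and $b:=3(\tw(G)+1)$. Suppose that a component $J_0$ of $J$ has an $sb\times sb$ grid minor. Divide rows $2,\dots,b+1$ into $s$ subgrids of size $b\times b$. Each has treewidth $b$, so one of its branch sets meets $\Omega$. These subgrids, together with row $1$, row $b+2$ and $o$, give a $K_{3,s}$ minor in $J_0^+$. This contradicts (C1). The result now follows from Theorem~\ref{Grid}.
\end{proof}

\subsection{The Base Case}\label{Base}

The next lemma is classical when the paths $P_x$ form a spanning tree~\cite{LT,GHT}. We need it for arbitrary paths, and use a parity argument of the kind found in \cite{Gromov}.

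\begin{lem}\label{Paths}
Let $F$ be a connected weighted graph with Euler genus $g$, and let $o\in V(F)$. For each vertex $x$, let $P_x$ be a path from $x$ to $o$. Then there is a union $W$ of at most $2g+3$ of these paths such that each component of $F-W$ has at most half the total weight.
\end{lem}

\begin{proof}
We may assume that $|V(F)|\ge3$. Take a cellular embedding of Euler genus $g$. Add edges, allowing loops and parallel edges, until each face is bounded by a closed walk of length $3$. We add sets of edges, and sets of faces, modulo $2$. Let $\partial S$ denote the boundary of a set $S$ of faces. If $\partial S=\emptyset$ then $S$ contains all faces or none. The cycle space modulo boundaries has dimension $g$.

For an edge $e=xy$, let $Z(e):=P_x+e+P_y$. Every element $Z$ of the cycle space equals $\sum_{e\in Z}Z(e)$. So there are edges $e_1,\dots,e_g$ such that $Z(e_1),\dots,Z(e_g)$ form a basis modulo boundaries. Let $L$ be their span. For an edge or face $\sigma$, let $W_\sigma$ be the union of the paths $P_x$ over all vertices $x$ of $\sigma,e_1,\dots,e_g$. Suppose that each graph $F-W_\sigma$ has a component $C_\sigma$ with more than half the weight. Then $C_\sigma\subseteq C_e$ whenever $e$ is an edge of a face $\sigma$.

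For each edge $e$, choose a set $S(e)$ of faces with $\partial S(e)+Z(e)\in L$. Every edge of $\partial S(e)$ has both ends in $W_e$. Hence $S(e)$ contains all or none of the faces incident with $C_e$. By complementing, we may assume that it contains none.

For a face $\sigma$ with edges $e,e',e''$, let $S:=\{\sigma\}+S(e)+S(e')+S(e'')$. Then $\partial S\in L$, so $\partial S=\emptyset$. Since $S$ contains no face incident with $C_\sigma$, it follows that $S=\emptyset$. Now sum over all faces $\sigma$. Each $S(e)$ occurs twice, so the set of all faces is empty, a contradiction.
\end{proof}

To build a partition indexed by a forest, we must control the iterated neighbourhoods of a part as well as its size. For $S\subseteq V(G)$, define
\[f_G(S):=\sum_{v\in V(G)}2^{-\dist_G(v,S)}.\]
This function is monotone and subadditive. It satisfies $|S|\le f_G(S)$ and $f_G(N[S])\le2f_G(S)$, and it does not increase when $G$ is replaced by a subgraph.

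\begin{lem}\label{Packing}
For every $t$ there exists $\alpha$ such that the following holds for every $n$-vertex $K_t$-minor-free graph $G$ and real $m\ge1$. By deleting at most $2n/m$ vertices one obtains a graph $G_1$ in which $f_{G_1}(\{v\})\le\alpha m$ for each vertex $v$, and in which at most $n/m$ pairwise disjoint connected sets $P$ can satisfy $f_{G_1}(P)>2\alpha m$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{Wcol} to $G$ for each $i\ge0$. Delete every vertex $z$ such that $|R_i(z)|>c_i(i+1)^2m$ for some $i$. Since $\sum_z|R_i(z)|\le c_in$, at most $\sum_in/((i+1)^2m)\le2n/m$ vertices are deleted. A path of length at most $i$ lies in $R_i(z)$, where $z$ is its smallest vertex. Therefore
\begin{equation}\label{balls}
f_{G_1}(S)\le\sum_{i\ge0}2^{-i}\sum_{z\in V(G_1):\,R_i(z)\cap S\ne\emptyset}|R_i(z)|.
\end{equation}
For a single vertex this is at most $\sum_i2^{-i}c_i^2(i+1)^2m\in\OO(m)$.

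Let $P_1,\dots,P_\nu$ be disjoint connected sets in $G_1$. Let $B_i$ be the bipartite graph that joins $z\in V(G_1)$ to $P_j$ whenever $R_i(z)$ meets $P_j$. We show that $B_i$ has an orientation whose outdegrees are bounded by a polynomial $d_i$ in $i$. It suffices to bound the edge density of each subgraph $B$ of $B_i$ by a polynomial.

Discard the edges $zP_j$ with $z\in P_j$; there is at most one for each $z$. For every other edge $e=zP_j$, take a shortest path from $z$ to $P_j$ in $G[R_i(z)]$, and let $Q_e$ be this path without its last vertex. Say that $P_{j'}$ \defn{obstructs} $e$ if it meets $Q_e$, and that $z'\ne z$ obstructs $e$ if $R_i(z')$ meets $Q_e$. At most $i(c_i+1)$ vertices of $B$ obstruct $e$.

Sample the vertices of $B$ independently with probability $p:=1/(2(i+1)(c_i+1))$. Retain $e$ if both its ends are sampled and no obstructing vertex is sampled. This has probability at least $p^2/2$. The retained edges form a minor of $G$, in which the branch set of $z$ is the union of the paths $Q_e$ over retained edges $e$ at $z$. So their number is at most a constant times the number of sampled vertices. Taking expectations gives $|E(B)|\in\OO(|V(B)|/p)$, as required.

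Now sum \eqref{balls} over $P_1,\dots,P_\nu$, counting each edge of $B_i$ at its tail. For a suitable constant $\alpha$,
\[\sum_{j=1}^\nu f_{G_1}(P_j)\le\sum_{i\ge0}2^{-i}d_i\big(c_in+\nu c_i(i+1)^2m\big)\le\alpha(n+\nu m).\]
If every term on the left exceeds $2\alpha m$, then $\nu\le n/m$.
\end{proof}

\begin{lem}\label{Forest}
For every $n$-vertex $K_t$-minor-free graph $G$ and real $m\ge1$, there is a set $X$ of $\OO(n/m)$ vertices such that $G-X$ has an $H$-partition of width $\OO(m)$ for some forest $H$.
\end{lem}

\begin{proof}
Let $G_1$ be given by Lemma~\ref{Packing}. Call a set $S$ \defn{light} if $f_{G_1}(S)\le2\alpha m$. By Lemma~\ref{ChartExists}, deleting $\OO(n/m)$ further vertices leaves a graph $G_2$ that has a $c$-chart $(J,\Omega,\beta)$ whose flaps are light.

Let $R$ consist of $\Omega$ and one vertex from each component of $J$ that misses $\Omega$. Vertices in $R$ have \defn{level} $0$. The level of any other vertex $x$ is the least $\ell$ such that some walk in $J-R$ from $x$ to a neighbour of $R$ can be cut into $\ell$ consecutive paths with light vertex sets. Single vertices are light. So levels are finite, and they differ by at most $1$ along an edge. They also differ by at most $1$ between any two vertices of a light path in $J-R$.

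For each $j\ge0$, take a maximum family of disjoint paths from level $3j+1$ to level $3j+3$ within levels $3j+1,3j+2,3j+3$. None of these paths is light. By (C5), each extends to a connected set in $G_2$ by adding a flap for each edge that is missing from $G_2$. No flap is needed by two disjoint paths, since $|K_D|\le3$. So there are at most $n/m$ paths over all $j$. By Menger's theorem, there is a set $Y\subseteq V(J)$ with $|Y|\le n/m$ that separates level $3j+1$ from level $3j+3$ for every $j$. Each component of $J-Y$ thus lies within four consecutive levels. Let $G_3:=G_2-\beta(Y)$ and $f:=f_{G_3}$. Only $\OO(n/m)$ vertices of $G$ are missing from $G_3$.

\begin{claim}
There exists $M\in\OO(m)$ such that, for every weighting of $G_3$, there is a set $Z$ with $f(Z)\le M$ such that each component of $G_3-Z$ has at most a quarter of the total weight.
\end{claim}

\begin{proof}
Let the total weight be $\mu$. Give weight $0$ to $\beta(Y)$, and consider the induced weighting of $J$. Start with $W:=Y$. Suppose that some component $C$ of $J-W$ has weight more than $\mu/4$. Let $J_0$ be the component of $J$ containing $C$, and let $\ell$ be the lowest level in $C$. Add to $J_0$ a vertex $o$ adjacent to $R\cap V(J_0)$, delete the levels above $\ell+3$, and contract the levels below $\ell$ into $o$.

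The resulting graph contains $C$ and has Euler genus at most $c$. Each of its vertices has a path to $o$ that is covered by $o$, at most four light sets, and at most one vertex of $R$. Apply Lemma~\ref{Paths}, with the weighting restricted to $C$, and add the resulting set without $o$ to $W$. This breaks $C$ into components of at most half its weight.

Since $J$ has weight at most $3\mu$, after $\OO(1)$ such steps every component of $J-W$ has weight at most $\mu/4$. By (C2), the set $\beta(W)\setminus\beta(Y)$ is covered by $\OO(1)$ light sets. Let $Z$ consist of this set and the at most three flaps with weight more than $\mu/4$. The claim follows from Lemma~\ref{Over}.
\end{proof}

We may assume that $M\ge\alpha m$. We partition $G_3$ recursively. The input is a connected set $D$ and a non-empty set $S\subseteq D$ with $f(S)\le6M$, such that $S$ contains every vertex of $D$ with a neighbour outside $D$. Initially $D$ is a component of $G_3$, and $S$ is any one of its vertices.

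Let each vertex $v$ at finite distance from $N[S]$ give weight $2^{-\dist(v,N[S])}$ to a nearest vertex of $N[S]$. The total weight is $f(N[S])\le12M$. Let $Z$ be given by the claim, and create the part $P:=S\cup(Z\cap D)$. Then $|P|\le7M$.

Consider a component $D'$ of $D-P$. It lies in a component $C$ of $G_3-Z$, and $N(D')\subseteq P$. The set $S'$ of vertices in $D'$ with a neighbour in $P$ is a subset of $(N[S]\cap C)\cup N[Z]$. Suppose that $v$ is at distance $\delta$ from $N[S]\cap C$ but gave its weight to a vertex outside $C$. That vertex is also within distance $\delta$ of $v$, so $\dist(v,Z)\le\delta$. The vertices that gave their weight to $C$ contribute at most $3M$ to $f(N[S]\cap C)$. Hence
\[f(S')\le f(N[S]\cap C)+f(N[Z])\le(3M+f(Z))+2f(Z)\le6M.\]
Recurse on $(D',S')$, and make the part containing $S'$ a child of $P$. This yields the required forest.
\end{proof}

\subsection{The Inductive Step}\label{Step}

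The following lemma is the heart of the proof. It splits a region of an embedded graph using a separator that has very little contact with the outside of the region.

\begin{lem}\label{Split}
Let $F$ be a graph with Euler genus at most $g$, and let $C$ be a weighted connected induced subgraph of $F$. Let $\cA$ be a family of at most four pairwise disjoint connected sets in $F-C$. Then there are sets $Y\subseteq S\subseteq V(C)$ with $S\ne\emptyset$, $|S|\in\OO_g(\tw(C)+1)$ and $|Y|\in\OO_g(1)$ such that:
\begin{enumerate}[(a)]
\item each component $D$ of $C-S$ has at most half the weight of $C$ and is adjacent to at most two members of $\cA$, and $C-D$ has at most two components;
\item no vertex of $S\setminus Y$ is adjacent to a member of $\cA$; and
\item only $\OO_g(1)$ components of $C-S$ are adjacent both to $S\setminus Y$ and to a member of $\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
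Let $s:=2g+3$, so that $F$ has no $K_{3,s}$ minor. Let $(W_x:x\in V(T))$ be the tree-decomposition of $C$ given by Theorem~\ref{PMC}.

\begin{claim}
For each bag $W$ and each $A\in\cA$, there is a set $Y_{W,A}\subseteq W$ of size $\OO_g(1)$ such that no vertex of $W\setminus Y_{W,A}$ is adjacent to $A$, and only $\OO_g(1)$ components of $C-W$ are adjacent both to $A$ and to $W\setminus Y_{W,A}$.
\end{claim}

\begin{proof}
Choose distinct vertices $v_1,\dots,v_p\in W$ and pairwise disjoint sets $D_1,\dots,D_p$, with $p$ maximum, such that for each $i$ one of the following holds:
\begin{itemize}
\item $D_i=\emptyset$ and $v_i$ is adjacent to $A$; or
\item $D_i$ is a component of $C-W$ adjacent to both $v_i$ and $A$.
\end{itemize}
By maximality, $Y_{W,A}:=\{v_1,\dots,v_p\}$ is as required, provided that $p\in\OO_g(1)$.

Let $D$ be any component of $C-W$, and let $I:=\{i:v_i\in N_C(D)\}$. We show that $|I|<2s$. The set $N_C(D)$ lies in an adhesion set, so there is a vertex $w\in W\setminus N_C(D)$. Fewer than $s$ of the sets $D_i$ with $i\in I$ are adjacent to $w$, since each such set is adjacent to the three disjoint connected sets
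\[\{w\},\qquad A,\qquad D\cup\{v_i:i\in I\}.\]
Remove these indices from $I$, along with any index $i$ with $D_i=D$, and call the result $I'$. Let $E$ consist of $w$ and all components of $C-W$ adjacent to $w$. By Theorem~\ref{PMC}, every vertex of $W\setminus\{w\}$ is adjacent to $E$. So each $v_i$ with $i\in I'$ is adjacent to the three disjoint connected sets
\[D,\qquad E,\qquad A\cup\textstyle\bigcup_{i\in I'}D_i.\]
Hence $|I'|<s$, and $|I|<2s$.

By Theorem~\ref{PMC} again, any two of $v_1,\dots,v_p$ are adjacent to each other or to a common component of $C-W$. We have just seen that each component serves fewer than $2s^2$ pairs. Using each component for at most one pair, we greedily obtain a minor of $C$ with $p$ vertices and at least $\binom p2/(2s^2)$ edges. Since this minor has Euler genus at most $g$, we have $p\in\OO_g(1)$.
\end{proof}

There are fewer than $4s$ pairwise disjoint connected sets in $C$ that are each adjacent to three members of $\cA$. So we can mark fewer than $4s$ nodes of $T$ whose bags meet all such sets. Also mark a node whose bag leaves components of at most half the weight. Root $T$, and close the set of marked nodes under lowest common ancestors. Now at most $8s$ nodes are marked. After deleting them, each component of $T$ has at most two marked neighbours, and fewer than $8s$ components have two. Let $S$ be the union of the marked bags. Let $Y$ be the union of the sets $Y_{W,A}$ over all marked bags $W$ and all $A\in\cA$. Then (b) and the first two assertions of (a) hold.

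Let $D$ be a component of $C-S$. The bags that meet $D$ lie in one component $T'$ of the unmarked part of $T$. Let $x_iy_i$ be the one or two edges of $T$ leaving $T'$, where $x_i$ is marked, and let $\Sigma_i:=W_{x_i}\cap W_{y_i}$. Then $N_C(D)\subseteq\bigcup_i\Sigma_i$. Let $E_i$ be the component of $C-\Sigma_i$ that contains some fixed vertex of $W_{x_i}\setminus\Sigma_i$. By Theorem~\ref{PMC}, every vertex of $\Sigma_i$ is adjacent to $E_i$. The vertices of $E_i$ appear only on the $x_i$-side of the edge $x_iy_i$. Thus $E_i\cup\Sigma_i$ is connected and disjoint from $D$. Every component of $C-D$ meets $N_C(D)$, so there are at most two of them. This proves (a).

For (c), fix $A\in\cA$. If $N_C(D)$ lies in a marked bag $W$, then $D$ is a component of $C-W$, and the claim applies. Otherwise $T'$ has two marked neighbours, and $D$ is adjacent to both of the disjoint connected sets $E_1\cup(\Sigma_1\setminus\Sigma_2)$ and $E_2\cup(\Sigma_2\setminus\Sigma_1)$. These sets depend only on $T'$. So for each $T'$, fewer than $s$ such components $D$ are adjacent to $A$.
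\end{proof}

The next lemma reduces a graph to small components. A component may be adjacent to more than one part only if it is very small, or if few vertices are charged to the same part.

\begin{lem}\label{Reduction}
Let $G$ be an $n$-vertex $K_t$-minor-free graph, and let $m\ge\tw(G)+1$ and $r\ge1$. There are disjoint sets $X,U\subseteq V(G)$ with $|X|\in\OO(n/r)$, and an $H$-partition of $G[U]$ of width $\OO(m)$ with $\tw(H)\le3$, such that the following holds. Each component $D$ of $G-X-U$ has at most $r$ vertices, the parts adjacent to $D$ form a clique in $H$, and $D$ has one of three types:
\begin{enumerate}[(1)]
\item $D$ is adjacent to at most one part;
\item $D$ is adjacent to two parts, and is \defn{charged} to one of them; or
\item $D$ is adjacent to at most three parts, and $|D|\le r/m$.
\end{enumerate}
Moreover, the components charged to any one part have $\OO(r)$ vertices in total.
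\end{lem}

\begin{proof}
Apply Lemma~\ref{ChartExists}, declaring a connected set heavy if it has more than $r$ vertices. We obtain a set $X_0$ of size $\OO(n/r)$ and a $c$-chart $(J,\Omega,\beta)$ of $G-X_0$ whose flaps have at most $r$ vertices. By Lemma~\ref{ChartTw}, $\tw(J)\in\OO(m)$. Give each vertex of $G-X_0$ weight $1$, and give $J$ the induced weighting, which has total weight at most $3n$.

We create parts in $J$ by repeatedly splitting regions. A \defn{region} is a connected set $C$ in a component $J_0$ of $J$, equipped with a family $\cA$ of at most four disjoint connected sets in $J_0^+-C$ that together contain all neighbours of $C$. Each member of $\cA$ other than $\{o\}$ is labelled by a part, which contains all neighbours of $C$ in that member. At most three parts occur as labels, and they form a clique in $H$. Initially each component of $J$ is a region, with $\cA=\{\{o\}\}$.

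To \defn{split} a region $C$, apply Lemma~\ref{Split} in $J_0^+$. Make $S$ a new part, and join it in $H$ to the labels of $C$. Each component $C'$ of $C-S$ becomes a region. Its family consists of the at most two members of $\cA$ adjacent to $C'$, which we call \defn{inherited}, and the at most two components of $C-C'$, which we label by $S$. This preserves the conditions above. Each new vertex of $H$ is joined to a clique of size at most $3$, so $\tw(H)\le3$. Parts that are adjacent in $J$ are adjacent in $H$.

\emph{First stage.} Split regions with weight more than $r$ until none remains. By Lemma~\ref{Split}(a), for each $i\ge0$ the split regions with weight in $(2^ir,2^{i+1}r]$ are pairwise disjoint. So there are at most $6n/r$ splits. Let $Y^*$ be the union of the sets $Y$ from these splits, and let $X:=X_0\cup\beta(Y^*)$. Then $|X|\in\OO(n/r)$. Lemma~\ref{Split}(b) has two consequences. Every vertex of $\Omega$ in a first-stage part belongs to $Y^*$, since it is adjacent to $o$. Also,
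\begin{equation}\label{apart}
\text{no edge of $J-Y^*$ joins two different first-stage parts.}
\end{equation}

\emph{Second stage.} Call a remaining region \defn{crowded} if it has two inherited members, neither of which is $\{o\}$. The other regions are left as they are. A crowded region $C$ is not adjacent to $o$, so it misses $\Omega$. Call a flap \defn{big} if it has more than $r/m$ vertices. Since $C$ has weight at most $r$, fewer than $m$ big flaps $D$ satisfy $K_D\cap C\ne\emptyset$. For each of them, contract all edges of the clique $K_D\cap C$. This involves at most $3m$ vertices, and increases neither treewidth nor Euler genus. In the contracted graph, keep splitting until every vertex of $C$ is in a part, now ignoring the sets $Y$. Then undo the contractions. Each part has $\OO(m)$ vertices, and $K_D\cap C$ lies within a single part for each big flap $D$.

Let $W$ be the union of all parts, and let $U:=W\setminus Y^*$. Then $U$ misses $\Omega$, so $X\cup U=X_0\cup\beta(W)$. By (C2) and (C3), removing $Y^*$ from the parts gives an $H$-partition of $G[U]$. Let $D$ be a component of $G-X-U$. By Lemma~\ref{Over}, there are two cases.

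First suppose that $D$ lies over a region $C$ that is not crowded. At most $r$ vertices lie over $C$. The parts adjacent to $D$ are labels of $C$, so there are at most two and they form a clique. Suppose that there are two. Let $S$ be the part whose creation produced $C$. Then $C$ is adjacent both to $S\setminus Y^*$ and to an inherited member. Charge $D$ to $S$. By Lemma~\ref{Split}(c), only $\OO(1)$ regions give rise to charges on $S$, so $\OO(r)$ vertices are charged to $S$.

Now suppose that $D$ is a flap with $K_D\subseteq W$. Its neighbours in $U$ lie in the clique $K_D\setminus Y^*$. So $D$ is adjacent to at most three parts, and they form a clique in $H$. If $D$ is not big then it has type (3). Assume that $D$ is big. By \eqref{apart}, $D$ is adjacent to at most one first-stage part. The clique $K_D$ meets at most one crowded region $C$, so $D$ is adjacent to at most one second-stage part. If $D$ is adjacent to one of each, then charge it to the second-stage part. The flaps charged to a part inside $C$ all contribute to the weight of $C$, so they have at most $r$ vertices in total.
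\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rate}]
For $q=0$ take $X=V(G)$, and for $q=1$ use Lemma~\ref{Forest}. Let $q\ge2$, and apply Lemma~\ref{Reduction} with $r:=m^q$. Then $|X|\in\OO(n/m^q)$ and $\tw(H)\le3\le2q-1$. We extend the partition to each component $D$ of $G-X-U$, noting that $\tw(D)+1\le m$.

If $D$ has type (1) or (2), apply induction with $q-1$. This gives a set $X_D$ of size $\OO(|D|/m^{q-1})$ and an $H_D$-partition of $D-X_D$ of width $\OO(m)$, where $\tw(H_D)\le2q-3$. For type (1), make $X_D$ a new part; it has size $\OO(m)$. For type (2), add $X_D$ to the part to which $D$ is charged. Each part gains $\OO(r/m^{q-1})=\OO(m)$ vertices in this way.

If $D$ has type (3), apply induction with $q-2$. Now $|X_D|\in\OO(|D|/m^{q-2})=\OO(m)$ and $\tw(H_D)\le2q-5$. Make $X_D$ a new part.

In each case, let $Q_D$ consist of the parts of $H$ adjacent to $D$ and the part containing $X_D$. Then $|Q_D|\le2$ for types (1) and (2), and $|Q_D|\le4$ for type (3). Make $Q_D$ a clique that is complete to $H_D$. The resulting graph has treewidth at most $\tw(H_D)+|Q_D|\le2q-1$, and it meets $H$ in a clique. Gluing all these graphs to $H$ gives the required partition of $G-X$.
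\end{proof}

\begin{proof}[Proof of Theorem~\ref{Upper}]
If $d\ge t-2$ then $m=\tw(G)+1$ suffices~\cite{ISW}. So we may assume that $q:=\lfloor d/2\rfloor$ is bounded in terms of $t$. Apply Theorem~\ref{Rate} with $m:=\tw(G)+1+n^{1/(q+1)}$. Then $|X|\in\OO(n/m^q)\subseteq\OO(m)$. Add $X$ as a new part that is adjacent to all others. The resulting partition of $G$ has width $\OO(m)$, and is indexed by a graph with treewidth at most $2q\le d$.
\end{proof}

\section{Proof of Theorem~\ref{Lower}}

The construction is based on a grid that is pinched at regular intervals. The pinches keep the treewidth small, and every small separator that cuts across the grid has to use them. We need a simple property of graphs with treewidth $2$.

\begin{lem}\label{SP}
Let $A$ and $B$ be distinct vertices in a graph $H$ with $\tw(H)\le2$, and let $Q$ be a component of $H-A-B$. Then some set of at most two vertices of $Q$ meets every path in $Q$ from a neighbour of $A$ to a neighbour of $B$.
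\end{lem}

\begin{proof}
Otherwise Menger's theorem gives three disjoint such paths $P_1,P_2,P_3$. Since $Q$ is connected, two of them, say $P_1$ and $P_2$, are joined by a path in $Q$ that avoids the third. Contracting $P_3$ into $A$ now yields a $K_4$ minor in $H$.
\end{proof}

\begin{lem}\label{Gadget}
For every integer $c\ge3$ and every sufficiently large integer $h$, there is a planar graph $\Gamma$ with treewidth at most $3h$, with $\OO_c(h^2)$ vertices, and with a set of $\OO_c(h)$ \defn{special} edges, such that the following holds. For every set $Y$ of at most $c^2h$ vertices, and every $H$-partition of $\Gamma-Y$ of width at most $ch$ with $\tw(H)<c$:
\begin{enumerate}[(a)]
\item some special edge of $\Gamma-Y$ has its ends in different parts; and
\item $\tw(H)\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following constants, all of which depend only on $c$:
\begin{gather*}
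\ell:=c^2+2,\qquad\eta:=\frac1{2c(\ell+1)},\qquad b:=\frac{8c}{\eta},\qquad r:=(b+1)(\ell+1),\\
\theta:=\frac1{40cr},\qquad\epsilon_0:=\eta^2\theta^r,\qquad p:=\frac{100c^2}{\epsilon_0}.
\end{gather*}
Take grids $T_1,\dots,T_r$, each with $h$ rows and $ph$ columns. Divide the column indices into $h$ \defn{bundles} of $p$ consecutive indices. For each $i\in\{0,\dots,r\}$ and each bundle, add a vertex, called a \defn{hub}. It is adjacent to the vertices of that bundle in the last row of $T_i$ (if $i\ge1$) and in the first row of $T_{i+1}$ (if $i<r$). The $h$ hubs with index $i$ form \defn{gate} $i$. The special edges are those incident with hubs. Let $\Gamma$ consist of $p$ disjoint copies of this planar graph. Each $T_i$ has treewidth at most $h$, and its neighbours lie in two gates. So $\tw(\Gamma)\le3h$.

Consider $Y$ and a partition as in the statement. We restrict attention to a copy that contains at most $c^2h/p$ vertices of $Y$. So from now on $|Y|\le\epsilon_0h/100$. A \defn{track} between two gates is a path that follows one column index through the grids between them, and passes through the hubs of the corresponding bundle. Thus each bundle has $p$ tracks, which are disjoint except at hubs. A \defn{block} consists of $\ell+1$ consecutive gates and the $\ell$ grids between them. There are $b+1$ pairwise disjoint blocks. Say that a part \defn{owns} a set $I$ of bundles at a gate if it contains their hubs in that gate.

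\begin{claim}
Let $I$ be a set of at least $\epsilon h$ bundles, where $\epsilon_0\le\epsilon\le1$. Let $Y'$ be a set of at most $\epsilon h/4$ vertices in a block, including all vertices of $Y$ in that block. Then some part owns at least $\eta\epsilon h$ bundles of $I$ at some gate of the block, using only hubs outside $Y'$.
\end{claim}

\begin{proof}
Consider the unions of a row in the block with a track across the block, and keep those that avoid $Y'$. They are connected and pairwise intersect, and the same holds for their images in $H$. So some bag of an optimal tree-decomposition of $H$ meets all these images. Let $U$ be the union of the at most $c$ parts in this bag. Then $|U\cup Y'|\le(c^2+1)h<\ell h$, so some row of the block avoids $U\cup Y'$. Consequently $U\cup Y'$ meets every track across the block.

A bundle with no hub of the block in $U\cup Y'$ contains at least $p$ vertices of $U\cup Y'$. There are at most $(c^2+1)h/p\le\epsilon h/4$ such bundles. Hence at least $\epsilon h/2$ bundles of $I$ have a hub of the block in $U\setminus Y'$. The claim follows by averaging over the parts in $U$ and the $\ell+1$ gates.
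\end{proof}

Apply the claim to the first block with $\epsilon=1$. Some part $A$ owns a set $I_1$ of at least $\eta h$ bundles at some gate. These hubs have at least $p\eta h>|A\cup Y|$ neighbours. This proves (a).

For (b), suppose that $\tw(H)\le2$. Say that gates $i<j$ are \defn{$\epsilon$-linked} if there is a set of at least $\epsilon h$ bundles that is owned by one part at gate $i$ and by a different part at gate $j$. One of the other $b$ blocks contains at most $2ch/b=\eta h/4$ vertices of $A\cup Y$. Apply the claim to this block and to $I_1$, taking these vertices as $Y'$. The resulting part differs from $A$, so some two gates are $\eta^2$-linked.

We show that if gates $i<j$ are $\epsilon$-linked with $\epsilon\ge\epsilon_0$, then some two gates at distance less than $j-i$ are $\theta\epsilon$-linked. Applying this $r$ times gives a contradiction.

Let the distinct parts $A$ and $B$ own $I$ at gates $i$ and $j$ respectively, where $|I|\ge\epsilon h$. Call a hub \defn{inner} if its gate lies strictly between $i$ and $j$. Suppose that at least $\epsilon h/4$ bundles of $I$ have an inner hub in $A\cup B$. Then $A$ or $B$ owns at least $\epsilon h/(8r)$ of them at one intermediate gate. That gate is $\theta\epsilon$-linked with gate $j$ or gate $i$ respectively, and we are done.

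Otherwise, let $Z:=A\cup B\cup Y$, so that $|Z|\le3ch$. Call a track between gates $i$ and $j$ \defn{clean} if its interior avoids $Z$. Call a bundle of $I$ \defn{good} if at least $p/2$ of its tracks are clean. At most $\epsilon h/4+|Y|$ bundles of $I$ have an inner hub in $Z$, and at most $6ch/p$ bundles contain $p/2$ or more vertices of $Z$. So at least $\epsilon h/2$ bundles are good.

Divide the good bundles, in left-to-right order, into $4c$ groups of size at least $\epsilon h/(10c)$. This is possible since $h$ is large. The groups span disjoint ranges of columns in $T_{i+1}$. One of these ranges contains fewer than $h$ vertices of $Z$, so one of its rows avoids $Z$. The interiors of the clean tracks in this group therefore lie in one component of $\Gamma-Z$. Their images in $H$ are walks in one component of $H-A-B$, each from a neighbour of $A$ to a neighbour of $B$.

By Lemma~\ref{SP}, there are at most two parts, different from $A$ and $B$, whose union $U$ meets all these interiors. At most $2|U|/p\le4ch/p\le\epsilon h/(20c)$ bundles in the group have no inner hub in $U$. So at least $\epsilon h/(20c)$ bundles have one. Hence one of these parts owns at least $\epsilon h/(40cr)=\theta\epsilon h$ bundles of $I$ at an intermediate gate. This gate is $\theta\epsilon$-linked with gate $i$, as required.
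\end{proof}

We now attach copies of the construction to cliques, as in the lower bounds of \cite{UTW}. Since $\Gamma$ has only $\OO(h)$ special edges, each round multiplies the order by $\OO(h)$, while it raises the treewidth of $H$ by $2$.

\begin{proof}[Proof of Theorem~\ref{Lower}]
Let $q:=\lfloor d/2\rfloor$ and $c:=\max\{4a+1,2q+2\}$. Let $h\ge2q$ be large, and let $\Gamma$ be given by Lemma~\ref{Gadget}. Set $G_1:=\Gamma$. To obtain $G_{i+1}$, take $\Gamma$ and, for each special edge $uv$, add a new copy of $G_i$ that is complete to $\{u,v\}$.

Thus $G_{i+1}$ arises by gluing, along edges, a planar graph and copies of $G_i$ with two dominant vertices added. By induction, $G_i$ is $K_{2i+3}$-minor-free, has treewidth at most $3h+2(i-1)$, and has $\OO_c(h^{i+1})$ vertices for each $i\le q$.

We show by induction on $i\le q$ that if $|Y|\le(2(q-i)+1)ch$, then every $H$-partition of $G_i-Y$ of width at most $ch$ has $\tw(H)\ge2i+1$. Note that $|Y|\le c^2h$. We may assume that $\tw(H)<c$. The case $i=1$ is Lemma~\ref{Gadget}(b). For $i\ge2$, Lemma~\ref{Gadget}(a) gives a special edge $uv$ whose ends lie in distinct parts $A$ and $B$. Take the copy of $G_{i-1}$ attached to $uv$, and delete $Y\cup A\cup B$ from it. By induction, the parts meeting what remains induce a subgraph of $H$ with treewidth at least $2i-1$. Both $A$ and $B$ are complete to this subgraph, and they are adjacent. So $\tw(H)\ge2i+1$.

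If $d=2q$, let $G:=G_q$, and apply this statement with $Y=\emptyset$. If $d=2q+1$, let $G$ be $G_q$ with one dominant vertex added, and apply it with $Y$ given by the part containing that vertex. In both cases $G$ is $K_{d+3}$-minor-free, and every $H$-partition of $G$ of width at most $ch$ has $\tw(H)>d$. Finally, $\tw(G)\le4h$ and $|V(G)|\in\OO_c(h^{q+1})$. So for some $\epsilon>0$ independent of $h$,
\[a\tw(G)+\epsilon\,|V(G)|^{1/(q+1)}\le4ah+h\le ch.\qedhere\]
\end{proof}

\section{Open Problems}

The exponents in Theorem~\ref{Upper} are optimal, but we have not optimised the dependence on $t$, which comes mainly from the Graph Minor Structure Theorem. The optimal bound $\OO(t\sqrt n)$ in the Alon--Seymour--Thomas theorem was recently established by Conroy, Le and Spalding-Jamieson~\cite{CLS}. Is there a proof of Theorem~\ref{Four} that avoids the structure theorem? Can the coefficient of $\tw(G)$ be made an absolute constant?

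Theorem~\ref{Lower} concerns bounds that are linear in $\tw(G)$. When $\tw(G)$ is very small, the bound of Dvo\v{r}\'ak and Wood~\cite{DW} is better than Theorem~\ref{Upper}. It remains to find the optimal blowup as a joint function of $n$ and $\tw(G)$ in the range where $\tw(G)$ is below $n^{1/(\lfloor d/2\rfloor+1)}$.

\end{document}
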